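# A Short Proof of the Convergence Rate for Adversarial Estimation of Binary Configuration Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the convergence theorem of Belloni, Chen and Harding for their first-order adversarial estimator of a sparse Bahadur representation. We compare the linearized likelihood directly with the true one. A single Taylor bound then replaces separate perturbation analyses of the score, the Gram matrix and the adversary, and an elementary Chernoff argument replaces moderate-deviation theory. The proof allows a smaller penalty and removes one term from the error bound. The original proof uses two conditions that its statement omits: centered scores and a bounded fitted likelihood ratio. We keep the first, make the dependence on the second explicit, and show that the statement is false if either is dropped.

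*Subject classifications:* Statistics: penalized likelihood, adversarial estimation. Probability: self-normalized sums.

## 1. Introduction

Shopping baskets and combinations of treatments are recorded as vectors in $\{0,1\}^M$. Bahadur (1959) describes the law of such a vector by $M$ marginal probabilities and $2^M-M-1$ generalized correlation coefficients. Belloni, Chen and Harding (2024), henceforth BCH, estimate a sparse vector of these coefficients. They linearize the features in the marginals and maximize the worst-case penalized likelihood over a confidence box. Their main result, Theorem 2, bounds the prediction error of this *first-order estimator* by a Lasso term plus a term that depends on the size of the box.

Their proof normalizes by an estimated likelihood. It therefore needs three perturbation lemmas for ratios, which treat the inner minimization, the score and the Gram matrix. It also uses a curvature lemma, part of the analysis of the plug-in estimator, two applications of a theorem of Jing, Shao and Wang (2003), and a split into two cases.

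We normalize by the true likelihood. The resulting ratio equals one plus the prediction error, up to an additive Taylor remainder that the penalty absorbs. No estimated score or Gram matrix appears, and there is only one case.

**Contributions.** First, we prove the theorem in three short steps and one elementary lemma, without quoting any specialized result. Second, we show that the penalty level for known marginals suffices and that one term of the bound is redundant. Third, we correct the statement. As printed, the theorem is false, because it omits two conditions on which its proof relies. Corollary 1 gives the whole theorem under exactly those conditions, and Proposition 1 shows that neither can be dropped.

**Related Literature.** The closest work is BCH. From them we take the comparison of the estimator with the truth at the true marginals, and the use of quadratic bounds on the logarithm. Restricted eigenvalues are due to Bickel, Ritov and Tsybakov (2009). Using them through an inequality valid for all vectors is a known device (Sun and Zhang 2012; Dalalyan, Hebiri and Lederer 2017). Self-normalized penalty levels come from Belloni et al. (2012). Our Lemma 1 is a weak form of the bound of Jing, Shao and Wang (2003), and its proof adapts the truncation argument of Shao (1997). Corollary 2 parallels the upper bound on the penalty in Bach (2010, Theorem 5). Example 2 uses bent functions (Rothaus 1976).

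## 2. Problem Formulation

Let $Y,Y_1,\dots,Y_N$ be i.i.d. in $\{0,1\}^M$, where $M\ge2$. Let $\alpha_0=\mathbb EY$, and let $\hat\alpha$ be the sample mean. For each of the $p=2^M-M-1$ sets $\ell\subseteq[M]$ with $|\ell|\ge2$, put

$$W_\ell(\alpha,y)=\prod_{k\in\ell}z_k(y,\alpha),\qquad z_k(y,\alpha)=\frac{y_k-\alpha_k}{\sqrt{\alpha_k(1-\alpha_k)}}.$$

We also index these sets by $j\in[p]$. The target is $r_0=\mathbb EW(\alpha_0,Y)$, with support $T$. If $\mu$ is the product law with marginals $\alpha_0$, Bahadur's representation reads

$$\mathbb P(Y=y)=f(y)\mu(y),\qquad f(y)=1+W(\alpha_0,y)'r_0.$$

The scores in $r$ and in $\alpha$ are

$$S=\frac{W(\alpha_0,Y)}{f(Y)}\in\mathbb R^p,\qquad G=\frac{\nabla_\alpha\{W(\alpha_0,Y)'r_0\}}{f(Y)}\in\mathbb R^M.$$

**Notation.** A subscript $i$ denotes evaluation at $Y_i$. We write $\mathbb E_N$ for the sample average, $\|Z\|_N=(\mathbb E_NZ^2)^{1/2}$, $\|\cdot\|$ for the Euclidean norm, and $\Phi$ for the standard normal distribution function. The vector $v_T$ is the restriction of $v$ to $T$.

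## 3. Technical Assumptions

The adversarial set $\mathcal A$ is a closed box centered at $\hat\alpha$. Put

$$\hat\rho=\|\hat\alpha-\alpha_0\|\ \le\ \rho=\max_{\alpha\in\mathcal A}\|\alpha-\alpha_0\|.$$

Let $H$ be the largest operator norm, over $\mathcal A$ and all $i,j$, of the Hessians of $W_j(\cdot,Y_i)$ and $W(\cdot,Y_i)'r_0$. Let

$$D=\max_i\|\nabla_\alpha\{W(\alpha_0,Y_i)'r_0\}\|,\qquad K=\max\{H,D^2\}.$$

The following conditions are implied by Assumptions 1–4 of BCH in the case without covariates. The positive numbers $\bar L,\eta,\bar\psi_2,\bar K_2,\bar K_3$ are constants. The other parameters may vary with $N$.

**Assumption 1 (Sparsity and regularity).** We have $|T|\le s$, $f\le\bar L$, and $\eta<\alpha_{0k}<1-\eta$ for all $k$. With probability at least $1-\epsilon$, $\min_if(Y_i)>\xi>0$.

**Assumption 2 (Moments).** Each coordinate $Z$ of $(S,G)$ satisfies $\mathbb EZ^2\ge\bar\psi_2^2$ and $\mathbb E|Z|^m\le\bar K_m^m$ for $m=2,3$.

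**Assumption 3 (Growth).** We have $\sqrt{M^3/N}\le\delta_N\to0$.

**Assumption 4 (Smoothness).** There are deterministic $L_N\ge1$ and $\rho_N$ with $\sqrt M L_N\rho_N=o(\xi)$ such that, with probability at least $1-\delta_\alpha$, each $W(\cdot,Y_i)$ is twice continuously differentiable near $\mathcal A$ and

$$\alpha_0\in\mathcal A,\qquad\rho\le\rho_N,\qquad\max\{H,D\}\le L_N.$$

Assumption 2 forces $r_0\ne0$, so $s\ge1$. BCH state their theorem with a smoothness constant $K_{\alpha,2}$, which may be taken to be $2L_N^2$. By its definition (their Assumption 7, parts (4) and (6)), $K\le K_{\alpha,2}$ with probability at least $1-\delta_\alpha$.

## 4. The Estimator

Take any positive weights $w_j$, possibly data dependent. Let $\underline w=\min_jw_j$ and $\|v\|_{w,m}=(\sum_j|w_jv_j|^m)^{1/m}$. With $\log x=-\infty$ for $x\le0$, the first-order estimator is

$$\hat r\in\arg\max_r\ \min_{\alpha\in\mathcal A}\ \mathbb E_N\log\{1+W^{\rm FO}(\alpha,Y)'r\}-\lambda\|r\|_{w,1},$$

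where $W^{\rm FO}(\alpha,y)=W(\hat\alpha,y)+\nabla_\alpha W(\hat\alpha,y)(\alpha-\hat\alpha)$. Its prediction error is

$$\Delta=\|S'(\hat r-r_0)\|_N.$$

Fix $c>1$ and put $\bar c=2(c+1)/(c-1)$. The restricted eigenvalue is

$$\kappa=\inf\left\{\frac{\|S'v\|_N}{\|v_T\|_{w,2}}:\ v\ne0,\ \|v_{T^c}\|_{w,1}\le\bar c\|v_T\|_{w,1}\right\}.$$

For $\delta\in(0,1)$, the penalty level for known marginals is

$$\lambda^{\rm oracle}=\frac{q\,\omega}{\sqrt N},\qquad q=\Phi^{-1}\Big(1-\frac{\delta}{2p}\Big),\qquad\omega=\max_j\frac{\|S_j\|_N}{w_j}.$$

## 5. Theoretical Results

### 5.1. The Original Statement

Besides their Assumptions 1–4, BCH assume that $\log^3(p/\delta)=o(N)$ and that, for a constant $C_1>1$,

$$\frac\lambda c\ge C_1\Big\{\lambda^{\rm oracle}+\frac{K_{\alpha,2}(1+\beta_N)\hat\rho^2}{\xi}\Big\},\qquad\frac{s\hat\rho^2K_{\alpha,2}\bar K_3}{\xi\kappa^2\underline w^2}\le\delta_N.\tag{1}$$

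Here $\beta_N=\max_j\mathbb E_N|S_j|/w_j$, and the first inequality may fail with probability $\delta$. Their conclusion is that for large $N$, with probability at least $1-C(\delta+\delta_\alpha+\epsilon)$,

$$\Delta\le C\Big(1+\frac1c\Big)\frac{\lambda\sqrt s}{\kappa}+C\left\{\bar K_2\sqrt{\frac{\log(M/\delta)}N}\max_{\alpha\in\mathcal A}\|\alpha-\alpha_0\|_1+\frac{K_{\alpha,2}\rho^2}{\xi^2}\right\}^{1/2},\tag{2}$$

where $C$ does not depend on $s,N,M$. Their proof uses two further conditions.

**(A) Centering.** $\mathbb ES=0$ and $\mathbb EG=0$.

**(B) Bounded ratio.** For a constant $\bar F\ge1$, with probability at least $1-\delta$,
$$\max_i\frac{1+W^{\rm FO}(\alpha_0,Y_i)'\hat r}{1+W^{\rm FO}(\alpha_0,Y_i)'r_0}\le\bar F.$$

Condition (A) is needed when their Lemmas 2 and 3 apply moderate deviations. It holds whenever all configurations have positive probability. Indeed, in that case $\mathbb E[g(Y)/f(Y)]=\mathbb E_\mu g$ for every $g$. Since $|\ell|\ge2$, each $W_\ell$ and each nonzero $\partial_{\alpha_k}W_\ell$ contains an undifferentiated factor, which under $\mu$ is centered and independent of the others.

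The constant $\bar F$ is introduced, for the plug-in estimator, in the proof of their Lemma 6. The proof of their Theorem 2 repeats that step with $W^{\rm FO}(\alpha_0,\cdot)$, which amounts to (B).

### 5.2. Rate of Convergence

Define

$$\Lambda=\frac{\lambda\sqrt s}{\kappa},\qquad\Gamma=\frac{\sqrt K\rho}{\xi},\qquad\hat F=\max\Big\{1,\ \max_i\frac{1+W^{\rm FO}(\alpha_0,Y_i)'\hat r}{f(Y_i)}\Big\}.$$

**Theorem 1 (First-order estimator).** *Let Assumptions 1–4 and (A) hold, and let $\log^3(p/\delta)=o(N)$. Suppose that, with probability at least $1-\delta$, we have $\kappa>0$ and*

$$\text{(i)}\ \ \lambda\ge c\lambda^{\rm oracle},\qquad\qquad\text{(ii)}\ \ \frac{s\hat\rho^2K\bar K_3}{\xi\kappa^2\underline w^2}\le\delta_N.$$

*Then for large $N$, on an event of probability at least $1-C\delta-\delta_\alpha-\epsilon$,*

$$\Delta\le15\hat F\Lambda+C\hat F^{1/2}\Gamma.$$

*The constant $C$ depends only on $c,\bar L,\eta,\bar\psi_2,\bar K_3$.*

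**Corollary 1 (Theorem 2 of BCH).** *Under the hypotheses of BCH, (A) and (B), the conclusion (2) holds. It remains true when the first term in braces is deleted.*

Condition (B) concerns the estimator itself. It can be replaced by a condition on the design and the penalty. Let $B_N=\max_i\|S_i\|_\infty$ and

$$\nu=\frac{B_N}{\underline w}\Big(\frac{\lambda s}{\kappa^2}+\frac{\Gamma^2}{\lambda}\Big).$$

**Corollary 2.** *There is a constant $\nu_0>0$ such that, for large $N$ and on the event of Theorem 1, $\nu\le\nu_0$ implies $\hat F\le2$.*

**Proposition 1 (Both conditions are needed).** *Corollary 1 is false if (A) is dropped. It is also false if (B) is dropped, even when $1/2\le f\le3/2$ and $\nu\le100$ with probability tending to one.*

## 6. Discussion

The adversary enters the proof only twice. At $\hat r$ we use that $\alpha_0$ is available to it, and at $r_0$ we bound how far it can lower the likelihood. We have not treated the localized estimator with covariates. Our counterexample for (B) uses a penalty that (1) permits but that is much larger than $\lambda^{\rm oracle}$. We leave open whether (B) can be dropped when $\lambda$ has the order of $\lambda^{\rm oracle}$.

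## Appendix

**Proof of Theorem 1.** Fix the constants

$$\theta=\frac{\bar c-1}{\bar c+1}=\frac{c+3}{3c+1}\in\Big(\frac1c,1\Big),\qquad b=\frac{\theta-1/c}3,$$

and write

$$v=\hat r-r_0,\qquad V=\lambda\|v\|_{w,1},\qquad t=\frac{(1+bc)q}{\sqrt N},\qquad\zeta=\frac{H\hat\rho^2}{2\xi},\qquad\gamma=\frac{\zeta}{\lambda\underline w}.$$

*Step 1: the event.* Since $q^2\le2\log(p/\delta)$, we have $q^3=o(\sqrt N)$. Apply Lemma 1 (Section EC.1) with $a=1+bc$ to each of the $p+2M\le5p$ coordinates $Z$ of $(S,G,Y-\alpha_0)$. With probability at least $1-C\delta$, they all satisfy

$$|\mathbb E_NZ|\le t\|Z\|_N,\qquad\|Z\|_N\ge\tfrac12(\mathbb EZ^2)^{1/2}.$$

Intersect this event with those of Assumptions 1 and 4 and of (i)–(ii). The rest of the proof is deterministic.

By (i), $t\omega\le(\theta-2b)\lambda\le\lambda$. Also $\|G_i\|\le\sqrt K/\xi$. Hence

$$|\mathbb E_NS'v|\le(\theta-2b)V,\qquad\|\mathbb E_NG\|\le t\sqrt K/\xi,\qquad\hat\rho\le t\sqrt M.\tag{3}$$

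Testing $\kappa$ on a coordinate vector in $T$ gives $\kappa\le\omega$, so $t\le\Lambda$. Moreover $\lambda\underline w\ge t\omega\underline w\ge t\bar\psi_2/2$. Using $\xi\le\bar L$, $\hat\rho^2\le\rho_Nt\sqrt M$ and (ii), we get

$$\Gamma\le\frac{L_N\rho_N}{\xi},\qquad\zeta\le\frac{\bar L\Gamma^2}2,\qquad\gamma\le\frac{\sqrt ML_N\rho_N}{\bar\psi_2\,\xi},\qquad(\gamma\Lambda)^2=\frac{\zeta^2s}{\kappa^2\underline w^2}\le\frac{\zeta\delta_N}{2\bar K_3}.$$

Thus $t,\Gamma,\zeta,\gamma$ and $\gamma\Lambda$ tend to zero, uniformly on the event.

*Step 2: one Taylor bound.* Put

$$u_i(\alpha,r)=\frac{1+W^{\rm FO}(\alpha,Y_i)'r}{f(Y_i)}-1,\qquad\hat u_i=u_i(\alpha_0,\hat r).$$

Let $g$ be $W_j(\cdot,Y_i)$ or $W(\cdot,Y_i)'r_0$, and let $g^{\rm FO}$ be its linearization at $\hat\alpha$. At $\alpha_0$, the values of $g$ and $g^{\rm FO}$ differ by at most $H\hat\rho^2/2$, and their gradients by at most $H\hat\rho$. Since $g^{\rm FO}$ is affine,

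$$|g^{\rm FO}(\alpha)-g(\alpha_0)-\nabla g(\alpha_0)'(\alpha-\alpha_0)|\le\tfrac12H\hat\rho^2+H\hat\rho\,\|\alpha-\alpha_0\|.$$

Dividing by $f(Y_i)>\xi$ gives, for $\alpha\in\mathcal A$,

$$|u_i(\alpha,r_0)-G_i'(\alpha-\alpha_0)|\le\tfrac32\bar L\Gamma^2.\tag{4}$$

Taking $\alpha=\alpha_0$ and writing $\hat r=r_0+v$ gives

$$|\hat u_i-S_i'v|\le\zeta(1+\|v\|_1)\le\zeta+\gamma V.\tag{5}$$

*Step 3: comparison of $\hat r$ with $r_0$.* Up to an additive constant, the objective is

$$J(r)=\min_{\alpha\in\mathcal A}\mathbb E_N\log\{1+u(\alpha,r)\}+\lambda(\|r_0\|_{w,1}-\|r\|_{w,1}).$$

For large $N$, (4) gives $|u_i(\alpha,r_0)|\le2\Gamma\le1/2$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, (3) and (4) yield

$$\zeta-J(r_0)\le\zeta+t\Gamma+\tfrac32\bar L\Gamma^2+4\Gamma^2\le R:=t^2+(2\bar L+5)\Gamma^2.\tag{6}$$

In particular $J(\hat r)\ge J(r_0)>-\infty$. As $\alpha_0\in\mathcal A$, it follows that $0<1+\hat u_i\le\hat F$, and hence

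$$\log(1+\hat u_i)=\hat u_i-\int_0^{\hat u_i}\frac{x\,dx}{1+x}\le\hat u_i-\frac{\hat u_i^2}{2\hat F}.$$

By (3) and (5), $\mathbb E_N\hat u\le\zeta+(\theta-b)V$ once $\gamma\le b$. For the penalty,

$$\theta V+\lambda(\|r_0\|_{w,1}-\|\hat r\|_{w,1})\le\lambda\{(1+\theta)\|v_T\|_{w,1}-(1-\theta)\|v_{T^c}\|_{w,1}\}\le2\Lambda\Delta.$$

The last inequality holds because the braces are positive only on the cone defining $\kappa$, where $\|v_T\|_{w,1}\le\sqrt s\,\Delta/\kappa$. Bounding the minimum in $J(\hat r)$ by its value at $\alpha_0$, we obtain

$$J(\hat r)+\frac{\|\hat u\|_N^2}{2\hat F}+bV\le\zeta+2\Lambda\Delta.\tag{7}$$

By (6), both $\|\hat u\|_N^2/(2\hat F)$ and $bV$ are therefore at most $R+2\Lambda\Delta$. For large $N$ we have $\zeta\le R\le1$ and $\gamma\Lambda\le b/8$. So (5) gives

$$\begin{aligned}\Delta\le\|\hat u\|_N+\zeta+\gamma V&\le\sqrt{2\hat F(R+2\Lambda\Delta)}+2R+\tfrac14\Delta\\&\le\sqrt{2\hat FR}+4\hat F\Lambda+2R+\tfrac12\Delta,\end{aligned}$$

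where we used $2\sqrt{\hat F\Lambda\Delta}\le4\hat F\Lambda+\Delta/4$. Thus $\Delta\le8\hat F\Lambda+7\sqrt{\hat FR}$. Finally, $t\le\Lambda$ gives $\sqrt R\le\Lambda+(2\bar L+5)^{1/2}\Gamma$. ∎

**Proof of Corollary 1.** On the event $K\le K_{\alpha,2}$, (1) implies (i) and (ii). By (4), $1+W^{\rm FO}(\alpha_0,Y_i)'r_0\le2f(Y_i)$ for large $N$, so (B) gives $\hat F\le2\bar F$. Apply Theorem 1. ∎

**Proof of Corollary 2.** The proof above gives $bV\le R+2\Lambda\Delta\le C\hat F(\Lambda^2+\Gamma^2)$. Since $B_N\ge\bar\psi_2/2$, we have $\zeta\le\min\{1/2,B_N\}$ for large $N$. By (5),

$$\hat F\le1+\zeta+(B_N+\zeta)\|v\|_1\le\frac32+\frac{2B_NV}{\lambda\underline w}\le\frac32+C'\nu\hat F$$

for a constant $C'$. Take $\nu_0=1/(4C')$. ∎

## Electronic Companion

### EC.1. Technical Lemma

**Lemma 1.** *For $a>1$ and $B>0$ there are $\tau_0,C_0>0$ with the following property. Let $Z_1,\dots,Z_N$ be i.i.d. with mean zero, variance $\sigma^2>0$ and $\mathbb E|Z|^3\le B\sigma^3$. If $0<q^3\le\tau_0\sqrt N$, then with probability at least $1-C_0\{1-\Phi(q)\}$,*

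$$|\mathbb E_NZ|\le\frac{aq}{\sqrt N}\|Z\|_N\qquad\text{and}\qquad\|Z\|_N\ge\frac\sigma2.$$

**Proof of Lemma 1.** Assume $\sigma=1$. Put $x=\sqrt a\,q$ and $U_i=xZ_i/\sqrt N$. Choose $A\ge1$ so large that

$$\{1-1/(2A)\}^{-1/2}+A^{-1/2}\le\sqrt a.$$

Let $h_\pm(u)=\pm u$ for $|u|\le1$ and $h_\pm(u)=A$ otherwise. For all real $u$,

$$e^{h_\pm(u)}\le1\pm u+\tfrac12u^2+e^A|u|^3,\qquad e^{-Au^2}\le1-Au^2+e^A|u|^3.$$

The first bound follows from Taylor's theorem if $|u|\le1$, and from $1\pm u+u^2/2>0$ otherwise. The second follows from $e^{-y}\le1-y+y^{3/2}$ for $y\ge0$.

Choose $\tau_0$ so that $Ne^A\mathbb E|U_1|^3\le\log2$. By independence,

$$\mathbb Ee^{\sum_ih_\pm(U_i)}\le2e^{x^2/2},\qquad\mathbb Ee^{-A\|U\|^2}\le2e^{-Ax^2}.$$

Let $m$ count the indices with $|U_i|>1$. By Markov's inequality, outside an event of probability at most $6e^{-x^2/2}$,

$$\Big|\sum_{|U_i|\le1}U_i\Big|+Am\le x^2,\qquad\|U\|^2\ge\Big(1-\frac1{2A}\Big)x^2.$$

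Applying Cauchy–Schwarz to the $m$ large terms gives

$$\Big|\sum_iU_i\Big|\le x^2+\sqrt m\,\|U\|\le\sqrt a\,x\|U\|.$$

Both claims follow, since $\sum_iU_i=x\sqrt N\,\mathbb E_NZ$ and $\|U\|=x\|Z\|_N$. Lastly, $1-\Phi(q)\ge e^{-(q+1)^2/2}/\sqrt{2\pi}$ and $a>1$, so $6e^{-aq^2/2}\le C_0\{1-\Phi(q)\}$. ∎

### EC.2. Proof of Proposition 1

The proof consists of two examples, which play no part in the proof of Theorem 1. Both use the weights $w_j=\|W_j(\hat\alpha,Y)\|_N$, which are scheme (I) of BCH.

**Example 1 (Dropping (A)).** Let $M=2$, and let $Y$ be uniform on $\{(0,0),(0,1),(1,0)\}$. BCH explicitly allow configurations of probability zero. Here $\alpha_0=(1/3,1/3)$, and on the three configurations $W(\alpha_0,\cdot)$ equals $1/2,-1,-1$. So $r_0=-1/2$, the values of $f$ are $3/4,3/2,3/2$, and $|S|=2/3$. Both coordinates of $G$ are nonzero.

Take $\delta=\delta_\alpha=1/N$, $\xi=1/2$ and $\epsilon=0$. Let $\lambda$, $\delta_N$ and the half-width of $\mathcal A$ equal $N^{-1/4}$. The law is fixed, so Hoeffding's inequality gives the assumptions and (1) with the required probability. The right side of (2) tends to zero.

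The objective is concave in $r$. At each $r\in(-2,1)$ it converges in probability to

$$\tfrac13\log(1+r/2)+\tfrac23\log(1-r),$$

whose unique maximizer is $-1$. Hence $\hat r\to-1$ and $\Delta\to1/3$ in probability, and (2) fails. The ratio in (B) tends to $4/3$.

**Example 2 (Dropping (B)).** We construct a bounded $f$ most of whose nonzero coefficients are negative. Adding a tall, narrow spike to $f$ then saves more in penalty than it costs in likelihood.

*The distribution.* Let $n=16^k\to\infty$, $M=n$, $N=n^{20}$ and $\alpha_0=(1/2,\dots,1/2)$. Partition $[M]$ into $4k$ blocks, each of size at least two. Under symmetric difference, the unions of blocks form a group, which we identify with $\mathbb F_4^k\times\mathbb F_4^k$. Let $T$ be the set of its $s=n-1$ nonzero elements. Put $\tau=1/(8\sqrt n)$ and, for $\ell=(x,x')\in T$,

$$r_{0\ell}=\tau\sum_\chi\chi(x\cdot x')=\begin{cases}3\tau,&x\cdot x'=0,\\-\tau,&x\cdot x'\ne0,\end{cases}$$

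where $\chi$ runs over the three nontrivial additive characters of $\mathbb F_4$.

For each $y$, the map $\ell\mapsto W_\ell(\alpha_0,y)$, with $W_\varnothing=1$, is a character of the group. Its sum against $\chi(x\cdot x')$ is $\pm\sqrt n$, because summing over $x$ leaves exactly one $x'$. Therefore $|f-1|\le\tau(3\sqrt n+3)\le1/2$. So $f\mu$ is a law of full support with parameters $(\alpha_0,r_0)$. Condition (A) holds, and so does Assumption 1 with $\xi=1/3$ and $\epsilon=0$.

We have $2/3\le|S_j|\le2$. If $y^{(m)}$ denotes $y$ with coordinate $m$ flipped, then

$$fG_m=-2z_m\sum_{\ell\ni m}r_{0\ell}W_\ell=-z_m\{f(y)-f(y^{(m)})\}.$$

Thus $|G_m|\le2$. Orthonormality under $\mu$ gives $\mathbb EG_m^2\ge\frac23\cdot4\cdot\frac n2\tau^2=1/48$. This verifies Assumption 2.

*The remaining hypotheses.* Take $\lambda=12/n$ and $\delta=\delta_\alpha=1/n$, and give $\mathcal A$ half-width $n^{-9}$. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$ every entry of $\hat\alpha$ and of $\mathbb E_NSS'$ is within $n^{-9}$ of its mean. We work on this event, where $\alpha_0\in\mathcal A$.

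Uniformly on $\mathcal A$, each $W_j$ and its first and second partial derivatives are $O(1)$, and

$$w_j=1+O(n^{-8}),\qquad W_j^{\rm FO}(\alpha,y)=W_j(\alpha_0,y)+O(n^{-8}).\tag{8}$$

Since $\|r_0\|_1=O(\sqrt n)$, Assumption 4 holds, also in the form given by BCH, with $L_N=n^2$, $\rho_N=n^{-8}$ and $K_{\alpha,2}=2n^4$. Next,

$$\|S'v\|_N^2\ge\tfrac23\|v\|^2-n^{-9}\|v\|_1^2,$$

and $\|v\|_1^2=O(n)\|v\|^2$ on the cone. So $\kappa\ge1/2$ for large $n$, which gives $\Lambda\le192\tau$ and $\nu\le100$.

Let $h=\{\log(NM)/N\}^{1/5}$ and $\delta_N=\sqrt{M^3/(Nh)}$. Then Assumption 3 holds. Even the bandwidth conditions in Assumption 3 of BCH hold, with $d=1$, because $s\sqrt{\log(NM)}=o(M^{3/2})$. Finally, $\lambda^{\rm oracle}=O(n^{-9})$, $\beta_N=O(1)$ and $K_{\alpha,2}\rho^2=O(n^{-12})$. Hence (1) holds, and the right side of (2) is $O(n^{-1/2})$.

*The error.* Obtain $r^*$ by adding $\tau$ to every coordinate of $r_0$ in $T$. A fraction $3/4+o(1)$ of these coordinates equal $-\tau$, so the penalty falls by

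$$\{1/2+o(1)\}\lambda n\tau=\{6+o(1)\}\tau.$$

Also $\sum_{\ell\in T}W_\ell(\alpha_0,y)\in\{-1,n-1\}$. By (8), $u_i(\alpha,r^*)\ge-2\tau-O(n^{-7})$ for all $i$ and all $\alpha\in\mathcal A$. Therefore $J(\hat r)\ge J(r^*)\ge\{4-o(1)\}\tau$.

On the event of Theorem 1, however, (7) gives $J(\hat r)\le o(\tau)+384\tau\Delta$. Thus $\Delta\ge1/100$ with probability tending to one, and (2) fails for every constant $C$. ∎
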